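\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,algorithm,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\CPre}{\mathsf{CPre}}
\newcommand{\Bits}{\mathcal{B}}
\newcommand{\findtrap}{\textsc{FindTrap}}
\newcommand{\doubling}{\textsc{Doubling}}

\title{A Simple Symbolic Algorithm for Qualitative Analysis of\\
Markov Decision Processes with B\"uchi Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symbolic computation of the almost-sure winning set of a Markov
decision process (MDP) with a B\"uchi objective. Chatterjee, Henzinger, Joglekar
and Shah proved that $O(n\sqrt m)$ symbolic steps suffice for an MDP with $n$
states and $m$ edges. We give a simpler proof of their theorem, and it yields
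the stronger bound $O(n\log n)$, which is optimal up to the logarithm.
Our algorithm is deterministic and consists of one loop around a four-line
procedure. The procedure uses the bits of the state encoding to find a closed
set without target states, and it needs $O(k\log n)$ symbolic steps if such a
set with at most $k$ states exists.
\end{abstract}

\section{Introduction}

\noindent{\bf Markov decision processes.}
In a Markov decision process (MDP), some moves are chosen by a controller and
the others by chance. A B\"uchi objective asks the controller to visit a set of
target states again and again, and thus expresses liveness.

\smallskip\noindent{\bf Qualitative analysis.}
The states from which the controller can meet the objective with probability~1
form the \emph{almost-sure winning set}. Computing it is a basic step in
probabilistic verification. Since state spaces are large, one wants
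\emph{symbolic} algorithms, which handle whole sets of states at once and see
the graph only through predecessor and successor operations.

\smallskip\noindent{\bf Previous results.}
Let $n$ and $m$ be the numbers of states and edges. The classical
algorithm~\cite{CY95,dA97} repeatedly deletes states that cannot reach a target,
along with the states that cannot safely avoid deleted ones. It takes $O(n^2)$
symbolic steps, as a search of the whole graph may delete only a few states.
Building on the explicit algorithm of~\cite{CJH03}, Chatterjee, Henzinger,
Joglekar and Shah obtained $O(n\sqrt m)$ symbolic
steps~\cite[Theorem~3]{CHJS13}. They record which states have lost an edge since
the last global search, and count them symbolically. Depending on the count,
they either search globally again or run up to $\sqrt m$ forward searches in
lock-step. The proof needs an invariant that locates new bottom components
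among the recorded states, and separate amortizations for the two kinds of
search and for the counting.

Lock-step search was later extended to maximal end-components and Streett
objectives~\cite{CHLOT18}. The best bound we know of for our problem is
$\widetilde O(n^{1.5})$ steps with $\widetilde O(\sqrt n)$ stored
sets~\cite{CDHS21}. It combines separators, a symbolic algorithm for strongly
connected components (scc's), and the collapsing of end-components.
A lower bound of $\Omega(n)$ steps holds even without random
states~\cite{CDHL18}.

\smallskip\noindent{\bf Our contribution.}
\begin{enumerate}
\item We reprove the $O(n\sqrt m)$ theorem, with the better bound $O(n\log n)$
(Theorem~\ref{thm:main}). The observation is that a small closed set can be
found cheaply \emph{without knowing where to look}. So there is nothing to record
about lost edges, nothing to count, no lock-step search, and no second kind of
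search to balance against. Between iterations the algorithm keeps one set and
one integer. The proof uses no outside result and has a single charging argument.

\item Two by-products, not needed for the theorem, are given in
Section~\ref{sec:more}. One improves the $O(n\sqrt{K_E})$ bound of the win-lose
algorithm of~\cite{CHJS13}, where $K_E$ is the largest number of edges in an
scc. The other computes the maximal end-components in $O(n\log n)$ steps.
\end{enumerate}
The results of~\cite{CHJS13} on explicit running time and on the constant for
scc decomposition are separate from the symbolic bound, and we do not revisit them.

\smallskip\noindent{\bf Earlier ideas that we use.}
The deletion rules and Lemma~\ref{lem:stable} are classical~\cite{CY95,dA97}.
Charging a search to the set it deletes is the principle of~\cite{CJH03,CHJS13},
and doubling a size parameter for this purpose appears in~\cite{CH14}.
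The loop over bits in our procedure is a directed version of the ruling-set
construction of Awerbuch, Goldberg, Luby and Plotkin~\cite{AGLP89} from
distributed computing. A resemblance between the symbolic and distributed models
was noted in~\cite{CDHL18}. What we add is the use of such a set to detect
small closed sets symbolically (Lemma~\ref{lem:trap}).

\section{Definitions}

\noindent{\bf Markov decision processes (MDPs).}
An MDP has a finite directed graph $(S,E)$ in which every state has a successor.
Thus $m=|E|\ge|S|=n$, and we assume $n\ge2$. The set $S$ is partitioned into
player-1 states $S_1$ and random states $S_P$. Each random state carries a
probability distribution whose support is its set of successors.

\smallskip\noindent{\bf Strategies and objectives.}
A \emph{play} is an infinite path. A \emph{strategy} maps each finite path ending
in $S_1$ to a distribution on the successors of its last state. A strategy and a
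starting state determine a probability measure on plays. We fix a set
$T\subseteq S$ of \emph{targets}. The \emph{almost-sure winning set} $W$ consists
of the states from which, under some strategy, the play visits $T$ infinitely
often with probability~1.

\smallskip\noindent{\bf Symbolic steps.}
For $U\subseteq S$, let $\Pre(U)$ be the set of states with an edge into $U$,
and $\Post(U)$ the set of states with an edge from $U$. We count one
\emph{symbolic step} for each $\Pre$, $\Post$, Boolean operation on sets of
states, emptiness test, or choice of an element of a set. Hence
\[
\CPre(U)=\bigl(S_P\cap\Pre(U)\bigr)\cup\bigl(S_1\setminus\Pre(S\setminus U)\bigr)
\]
costs $O(1)$ steps. It contains the random states with some successor in $U$ and
the player-1 states with all successors in $U$.

\smallskip\noindent{\bf Symbolic encoding.}
As in~\cite{CHJS13}, states are encoded by $O(\log n)$ bits. Let $\Bits$ be the
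family of the $O(\log n)$ sets $\{s\in S\mid \text{bit $i$ of $s$ is $b$}\}$.
For BDDs these are the variables and their negations. We need only the following
property:
\begin{equation}\label{eq:sep}
\text{for all states $s\ne t$, some $B\in\Bits$ has $s\notin B$ and $t\in B$.}
\end{equation}
This is no restriction on the model. If no such encoding is given, pick the
states one at a time, number them in binary, and add each to the appropriate
sets. That builds $\Bits$ in $O(n\log n)$ steps.

\section{A Symbolic Algorithm for B\"uchi Objectives}\label{sec:main}

The algorithm shrinks a set $X\supseteq W$, chiefly by deleting traps. We first
show how to find a small trap, and then give the main loop.

\smallskip\noindent{\bf Traps and bounded searches.}
A \emph{trap of $X$} is a nonempty set $C\subseteq X\setminus T$ with no edge to
$X\setminus C$. So $X$ has no trap exactly when each of its states has a path to
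$T$ inside $X$. Let $d(s,t)$ be the length of a shortest path from $s$ to $t$
inside $X$, or $\infty$ if there is none. For $U\subseteq X$ put
\begin{align*}
\Pre_X^j(U)&=\{s\in X\mid d(s,u)\le j\text{ for some }u\in U\},\\
\Post_X^j(U)&=\{s\in X\mid d(u,s)\le j\text{ for some }u\in U\}.
\end{align*}
The first set is obtained by $j$ rounds of $U:=U\cup(\Pre(U)\cap X)$, and the
second in the same way with $\Post$.

\subsection{Finding a small trap}

A symbolic search can start from many states at the price of one, but it does
not tell us which of them reached what. Procedure \findtrap\ therefore first
thins out the starting states until they are far apart, keeping at least one in
every trap. The searches then cannot be confused with each other.

\begin{algorithm}[ht]
\caption{$\findtrap(X,k)$, for $X\subseteq S$ and an integer $k\ge1$}
\begin{tabbing}
aa\=aaa\=aaa\=\kill
\>1.\>$H:=X$\\
\>2.\>{\bf for each} $B\in\Bits$ {\bf do} \
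      $H:=H\setminus\bigl(\Pre_X^{2k}(H\cap B)\setminus B\bigr)$\\
\>3.\>$R:=\bigl(\Post_X^{k-1}(H)\cap\Pre_X^{k}(H)\bigr)\setminus T$\\
\>4.\>{\bf return} $\Post_X^k\bigl(H\setminus\Pre_X^k(X\setminus R)\bigr)$
\end{tabbing}
\end{algorithm}

\begin{lemma}\label{lem:trap}
$\findtrap(X,k)$ takes $O(k\log n)$ symbolic steps and returns either
$\emptyset$ or a trap of $X$. If $X$ has a trap with at most $k$ states, the
result is not empty.
\end{lemma}

\begin{proof}
The procedure makes $|\Bits|+4$ searches of depth at most $2k$, which gives the
step bound. After line~2 the set $H$ has two properties.
\begin{enumerate}
\item[(a)] \emph{If $s,t\in H$ and $d(s,t)\le2k$, then $s=t$.}
Otherwise take $B$ as in~\eqref{eq:sep}. The round for $B$ would have removed $s$.
\item[(b)] \emph{$H$ meets every trap of $X$.}
This holds initially. A round removes a state only if that state has a path
inside $X$ to $H\cap B$. The round keeps $H\cap B$, and such a path cannot leave
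a trap.
\end{enumerate}
Let $H'=H\setminus\Pre_X^k(X\setminus R)$. Thus $h\in H$ belongs to $H'$ exactly
when $\Post_X^k(\{h\})\subseteq R$.

Let $v$ be a returned state, say $d(h,v)\le k$ with $h\in H'$. Then $v\in R$, so
$v\notin T$ and there are $s,t\in H$ with $d(s,v)\le k-1$ and $d(v,t)\le k$.
Both $d(h,t)$ and $d(s,t)$ are at most $2k$, so $h=t=s$ by~(a). Hence
$d(h,v)\le k-1$, and all successors of $v$ in $X$ are returned too. The result is
therefore empty or a trap.

Now suppose that a trap with at most $k$ states exists, and let $C$ be a smallest
trap. The states reachable inside $X$ from any state of $C$ form a trap contained
in $C$. So $C$ is strongly connected, and $d(u,v)\le k-1$ for all $u,v\in C$.
By~(b) there is $h\in H\cap C$. It follows that
$\Post_X^k(\{h\})=C\subseteq R$, so $h\in H'$ and $h$ is returned.
\end{proof}

\subsection{The main loop}

Algorithm \doubling\ doubles $k$ until it has something to delete, and then
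starts afresh.

\begin{algorithm}[ht]
\caption{\doubling}
\begin{tabbing}
aa\=aaa\=aaaaa\=\kill
\>{\bf Input:} An MDP with target set $T$.\\
\>{\bf Output:} The almost-sure winning set $W$.\\
\>1.\>$X:=S$; \ $k:=1$\\
\>2.\>{\bf while} $k<2n$ {\bf do}\\
\>\>2.1.\>$D:=\bigl(X\cap\CPre(S\setminus X)\bigr)\cup\findtrap(X,k)$\\
\>\>2.2.\>{\bf if} $D=\emptyset$ {\bf then} $k:=2k$ \
          {\bf else} $(X,k):=(X\setminus D,\,1)$\\
\>3.\>{\bf return} $X$
\end{tabbing}
\end{algorithm}

\noindent{\bf Correctness and symbolic steps analysis.}
Call a set $X$ \emph{stable} if $X\cap\CPre(S\setminus X)=\emptyset$ and every
state of $X$ has a path to $T$ inside $X$. The next lemma is standard, and we
prove it for completeness.

\begin{lemma}\label{lem:stable}
$W$ is stable and contains every stable set.
\end{lemma}

\begin{proof}
Fix a strategy that wins almost surely from $s\in W$. Conditioned on any finite
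path of positive probability, it still wins almost surely. The objective ignores
finite prefixes, so every state on such a path is in $W$. The paths with one
edge show that $s\notin\CPre(S\setminus W)$. Some path of positive probability
ends in $T$, and it lies inside $W$. Thus $W$ is stable.

If $X$ is stable, let player~1 choose uniformly among the successors in $X$.
A play from $X$ then stays in $X$, and each edge inside $X$ has probability at
least some $\alpha>0$. At any time, $T$ is visited within the next $n$ moves with
conditional probability at least $\alpha^n$. So $T$ is almost surely visited
infinitely often, and $X\subseteq W$.
\end{proof}

\begin{lemma}\label{lem:steps}
\doubling\ stops after $O(n\log n)$ symbolic steps.
\end{lemma}

\begin{proof}
A \emph{phase} is a maximal run of iterations that start with the same set $X$.
It uses the values $k=1,2,4,\dots,K$ for some $K<2n$, and by
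Lemma~\ref{lem:trap} it costs $O(K\log n)$ steps.

Every phase but the last ends by deleting a set $D$, and we claim $|D|>K/2$.
This is clear for $K=1$. For $K>1$, the iteration with $k=K/2$ found nothing.
So $X\cap\CPre(S\setminus X)$ is empty, and $X$ has no trap with at most $K/2$
states. By the first fact $D$ is a trap, and by the second $|D|>K/2$.

The deleted sets are disjoint, so the values $K$ of these phases sum to less
than $2n$. The last phase adds less than $2n$.
\end{proof}

\begin{lemma}\label{lem:correct}
\doubling\ returns $W$.
\end{lemma}

\begin{proof}
Suppose $W\subseteq X$, as is true initially. Since $W$ is stable, it is disjoint
from $\CPre(S\setminus W)\supseteq\CPre(S\setminus X)$. It is also disjoint from
every trap of $X$, because its states have paths to $T$ inside $W\subseteq X$.
So no state of $W$ is ever deleted.

The last iteration has $k\ge n$ and $D=\emptyset$. Then
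$X\cap\CPre(S\setminus X)=\emptyset$, and by Lemma~\ref{lem:trap} the set $X$ has
no trap at all. So $X$ is stable, and $X\subseteq W$.
\end{proof}

Since $m\ge n$, we have proved the following.

\begin{theorem}\label{thm:main}
For every MDP with $n$ states and $m$ edges and every B\"uchi objective, the
deterministic algorithm \doubling\ computes the almost-sure winning set in
$O(n\log n)$ symbolic steps, and in particular in $O(n\sqrt m)$ symbolic steps.
Apart from the input and the $O(\log n)$ sets in $\Bits$, it stores $O(1)$ sets
of states.
\end{theorem}

\section{Two By-Products}\label{sec:more}

\noindent{\bf A win-lose algorithm.}
Here we use one outside result: the algorithm of Gentilini, Piazza and
Policriti~\cite{GPP03} computes all scc's in $O(n)$ symbolic steps. Each of its
calls finds the forward set $F$ and the scc $C$ of some state, and recurses
independently on $F\setminus C$ and on the states outside $F$. Reporting the
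scc's of $F\setminus C$, then $C$, then the rest, lists each scc after all those
it can reach.

Let $K_S$ be the largest number of states in an scc. As $K_S\le K_E$, the next
bound implies the $O(n\sqrt{K_E})$ bound of~\cite[Corollary~1]{CHJS13}.

\begin{corollary}
The states can be classified as almost-sure winning or not, with the answers
reported one scc at a time, in $O(n\log(2K_S))$ symbolic steps.
\end{corollary}

\begin{proof}
Take the scc's in the above order. Let $C$ be the next one, let $Z$ be the union
of the earlier ones, and suppose $Y=W\cap Z$ is known. No edge leaves $Z$ or
$C\cup Z$, so $Y$ and $W\cap(C\cup Z)$ are stable. Build $\Bits$ for $C$ alone,
and run \doubling\ from $X=C$ with $|C|$ in place of $n$, with targets
$T\cup\Pre(Y)$, and with $\CPre(S\setminus(X\cup Y))$ in line~2.1. By the proof
of Lemma~\ref{lem:steps}, this costs $O(|C|\log(2|C|))$ steps.

While $W\cap C\subseteq X$, the stable set $W\cap(C\cup Z)$ lies in $X\cup Y$.
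So a state of $W\cap C$ is not in $\CPre(S\setminus(X\cup Y))$, and it has a path
inside $X$ to $T\cup\Pre(Y)$. Hence it is not deleted. At the end $X\cup Y$ is
stable, so $X=W\cap C$.
\end{proof}

\noindent{\bf Maximal end-components.}
An \emph{end-component} is a set of states that induces a strongly connected
graph with at least one edge, and that contains all successors of its random
states. The union of two intersecting end-components is again one, so the
maximal end-components (MECs) are disjoint. They can be found by peeling off
bottom scc's~\cite{CH14}, and \findtrap\ makes this cheap. The previous symbolic
bound was $\widetilde O(n^{1.5})$~\cite{CDHS21}.

\begin{corollary}
The MECs of an MDP can be listed in $O(n\log n)$ symbolic steps.
\end{corollary}

\begin{proof}
Run \doubling\ with $T=\emptyset$, but call \findtrap\ only when
$X\cap\CPre(S\setminus X)=\emptyset$. The proof of Lemma~\ref{lem:steps} is
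unchanged. In the proof of Lemma~\ref{lem:trap} we saw that $h=t$, so each
returned state $v$ has a path back to its $h$. A returned set $D$ is thus a union
of bottom scc's of the graph on $X$. Separate them by forward searches in
$O(|D|)$ steps, and output them.

The invariant is that the sets output so far are MECs and all other MECs lie in
$X$. A MEC inside $X$ avoids $\CPre(S\setminus X)$, so deleting these states is
harmless. When $X\cap\CPre(S\setminus X)=\emptyset$, a bottom scc $C$ of $X$ is
an end-component. The MEC containing $C$ has not been deleted, so it lies in $X$.
Being strongly connected, it equals $C$. This preserves the invariant. At the end
$X=\emptyset$, since otherwise $X$ would be a trap of itself.
\end{proof}

\section{Conclusion}

The classical algorithm for MDPs with B\"uchi objectives becomes near-linear in
symbolic steps once its global search is replaced by \findtrap\ with a doubling
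parameter. As in earlier work, this measure ignores the sizes of the BDDs, and we
make no claim about running times in practice. It remains open whether the factor
$\log n$ can be removed while storing only $O(\log n)$ sets.

\end{document}
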